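\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\numberwithin{equation}{section}

\title[Non-surjective linear isometries]{Non-surjective linear isometries between real JB$^*$-triples of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable $c_0$-sum of elementary real JB$^*$-triples of infinite rank, such as the C$^*$-algebra $K(H)$, and let $T$ be a real linear mapping from $A$ into the compact operators between two Hilbert spaces. We prove that $T$ is an isometry if, and only if, there exist a triple homomorphism $\pi$, a linear contraction $S$ and Hilbert space isometries $V,W$ such that
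\begin{enumerate}[$(a)$]
\item $T(x)=V^*(\pi(x)\oplus S(x))W$ for all $x\in A$;
\item each $T(x)$ attains its norm at a pair of vectors which $W$ and $V$ carry into the spaces on which $\pi$ acts.
\end{enumerate}
Nothing is assumed about the size of the range. We also show that, modulo compact operators, the bitranspose of every complex linear isometry of $K(H)$ has the identity or the transposition as a direct summand. An example shows that the description fails for matrix algebras and for isometries with non-compact values. For unital isometries between spaces of hermitian matrices, the corresponding class was introduced by M. Mori. We prove that it is exhaustive in every dimension over the real field, and in no dimension $n\geq2$ over the complex field.
\end{abstract}

\maketitle

\section{Introduction}

Surjective linear isometries between operator algebras are well understood. By Kadison's theorem \cite{Kad}, they preserve the triple product
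$$\{a,b,c\}=\tfrac12(ab^*c+cb^*a).$$
Much less is known when surjectivity is dropped. For commutative algebras, Holszty\'nski \cite{Hol} showed that an isometry becomes a weighted composition operator after restriction to a closed subset of the spectrum of the target. In this paper we obtain a global theorem of this kind for C$^*$-algebras and real JB$^*$-triples of compact operators, and it characterises their isometries completely.

For general algebras the known results are local. C.-H. Chu and N.-C. Wong \cite{CW} proved that, given a linear isometry $T:A\to B$ between C$^*$-algebras and an element $a\in A$, there is a projection $p_a\in B^{**}$ such that $T(\cdot)p_a$ is an isometric triple homomorphism on the subtriple generated by $a$. Chu and M. Mackey \cite{CM} treated JB$^*$-triples. M. Apazoglou and A.M. Peralta \cite{AP} treated real C$^*$-algebras and real JB$^*$-triples, and showed that the real case cannot be reduced to the complex one by complexifying $T$. In all these results the projection or tripotent depends on $a$. D.P. Blecher and D.M. Hay \cite{BH}, who give a global theorem for complete isometries, considered a similar theorem for general isometries unlikely, one reason being that every Banach space embeds isometrically in a commutative C$^*$-algebra.

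Global descriptions have been obtained when the range is large. W.-S. Cheung, C.-K. Li and Y.-T. Poon \cite{CLP} proved that, for $k\leq 2n-1$, every linear isometry $M_n(\C)\to M_k(\C)$ has the form
\begin{equation}\label{eq standard}
x\mapsto U_1(x\oplus f(x))U_2\qquad\hbox{or}\qquad x\mapsto U_1(x^t\oplus f(x))U_2,
\end{equation}
with $U_1,U_2$ unitary and $f$ contractive. For larger $k$ they produced further isometries by compressing $(x\otimes1)\oplus(x^t\otimes1)$, and asked whether their construction gives all of them. M. Mori \cite{Mori} has recently answered this in the negative by means of a wider class of compressions, the \emph{generalized CLP isometries}. In the same paper he describes the isometries of finite corank between unital C$^*$-algebras, and points out that no complete description is known even for matrix algebras.

Our main result (Theorem \ref{t main}) makes no assumption on the corank. Let $A$ be a separable $c_0$-sum of elementary real JB$^*$-triples of infinite rank. This covers every separable real or complex C$^*$-algebra of compact operators without finite dimensional ideals, as well as the hermitian, skew-hermitian, symmetric and antisymmetric compact operators. We prove that a real linear mapping $T:A\to K(K_1,K_2)$ is an isometry if, and only if, there are a triple homomorphism $\pi:A\to B(L_1,L_2)$, a linear contraction $S:A\to B(N_1,N_2)$ and isometries $W:K_1\to L_1\oplus N_1$, $V:K_2\to L_2\oplus N_2$ satisfying:
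\begin{enumerate}[$(a)$]
\item $T(x)=V^*(\pi(x)\oplus S(x))W$ for all $x\in A$;
\item for each norm-one $x\in A$ there are unit vectors $\xi\in K_1$, $\eta\in K_2$ with $W\xi\in L_1$, $V\eta\in L_2$ and $\pi(x)W\xi=V\eta$.
\end{enumerate}
Thus a single triple homomorphism accounts for the norm of every element. The shape of this statement comes from the examples in \cite{CLP,Mori}; what is new is that there are no other isometries. The compressions cannot be dispensed with (Example \ref{ex weighted}), but they disappear in the Calkin algebra: for complex linear isometries of $K(H)$, the form \eqref{eq standard} holds modulo compact operators (Theorem \ref{t Calkin}).

The proof has two parts. First we translate the argument of an arbitrary contraction to infinity, extract the part of the limit which is a triple homomorphism, and use Halmos' unitary dilation \cite{Hal} to obtain a decomposition of type $(a)$. Then we differentiate the norming vectors of $T(e)$ with respect to a generic tripotent $e$. For an isometry, these derivatives make the homomorphism large enough to give $(b)$.

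The last section determines the limits of the theorem. A single construction shows that it fails for $M_n(\R)$ and $M_n(\C)$ when $n\geq3$, and for isometries from $K(H)$ into $B(K)$ whose values attain their norms but are not compact (Example \ref{ex indefinite}). For unital isometries between spaces of hermitian matrices the answer depends on the field. Over $\R$ all of them are generalized CLP isometries (Theorem \ref{t symmetric}), whereas over $\C$ this is false for every $n\geq2$ (Example \ref{ex hermitian}). We do not obtain a description of all isometries between full matrix algebras; the examples show that it cannot have the above form.

\section{Preliminaries: Jordan structures in spaces of compact operators}

Hilbert spaces and linear mappings are real unless otherwise stated. A complex Hilbert space is regarded as a real one through the real part of its inner product. We write $B(H_1,H_2)$ and $K(H_1,H_2)$ for the bounded and the compact operators, and $vu^*$ for the operator $h\mapsto\ip{h}{u}v$.

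A \emph{real JB$^*$-triple} is a closed real subtriple of a complex JB$^*$-triple \cite{IKR}. Those which occur here are closed subspaces of some $B(H_1,H_2)$ stable under $\{\cdot,\cdot,\cdot\}$. A \emph{triple homomorphism} is a linear mapping $\pi$ with $\pi(ab^*a)=\pi(a)\pi(b)^*\pi(a)$; such mappings are contractive. A \emph{tripotent} is an element with $ee^*e=e$. For $x\in B(H_1,H_2)$ we put
$$\widehat x=\begin{pmatrix}0&x^*\\ x&0\end{pmatrix}\in B(H_1\oplus H_2)_{sa}.$$
The mapping $x\mapsto\widehat x$ is an isometric triple homomorphism, and $\widehat x$ anticommutes with $1\oplus(-1)$. It allows us to work with self-adjoint operators.

If $H$ is a complex Hilbert space, every complex linear triple homomorphism of $K(H)$ is, up to unitaries on both sides, of the form
\begin{equation}\label{eq homs}
\pi(x)=(x\otimes1)\oplus(x^t\otimes1)\oplus0 .
\end{equation}
Indeed, for the normal extension of $\pi$ to $B(H)$, the mapping $\pi(1)^*\pi(\cdot)$ is a normal Jordan $^*$-homomorphism, hence the sum of a normal $^*$-homomorphism and a normal $^*$-antihomomorphism \cite{Kad}.

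Let $\D$ be $\R$, $\C$ or the quaternions. Denote by $B_\D$ and $K_\D$ the bounded and the compact operators on $\ell_2\otimes\D$ given by matrices with entries in $\D$. Let $\sigma$ be the identity of $B_\D$ or, when $\D=\C$, possibly the entrywise conjugation. The separable \emph{elementary real JB$^*$-triples of infinite rank} are
\begin{equation}\label{eq list}
K_\D\qquad\hbox{and}\qquad\{x\in K_\D: x^*=\varepsilon\sigma(x)\}\quad(\varepsilon=\pm1).
\end{equation}
They are the compact parts of the real and complex Cartan factors of infinite rank with separable predual (cf. \cite{BC,Kaup}), and we take the list as a definition. A triple will be called \emph{compact and stable} if it is the $c_0$-sum of at most countably many members of \eqref{eq list}. It is \emph{complex} if each summand is $K_\C$ or consists of the symmetric or the antisymmetric complex matrices. The next lemma lets us treat all cases at once.

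\begin{lemma}\label{l model}
Let $A$ be compact and stable. There are a Hilbert space $\cH$ and weak$^*$ closed subspaces $M_0,M_1$ of $B(\cH)$ such that:
\begin{enumerate}[$(a)$]
\item $1\in M_0$, $M_i^*=M_i$ and $M_iM_l\subseteq M_{i+l}$, with indices modulo $2$;
\item $M_1$ contains a self-adjoint unitary $j$;
\item $M_0$ contains isometries $r_n,s_n$ with $r_n^*s_n=0$, such that $r_n^*\to1$ and $s_n^*\to0$ strongly;
\item $A$ identifies with the triple of compact operators in $E=(M_1)_{sa}$, and it is weak$^*$ dense in $E$.
\end{enumerate}
In particular, $E=A''$.
\end{lemma}

\begin{proof}
By taking direct sums we may assume that $A$ belongs to \eqref{eq list}. Let $\cH$ be the sum of two copies of $\ell_2\otimes\D$ and identify $x\in A$ with $\widehat x$. If $A=K_\D$, let $M_0$ and $M_1$ consist of the diagonal and the off-diagonal $2\times2$ matrices over $B_\D$. In the other cases put
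$$M_0=\left\{\begin{pmatrix}a&0\\0&\sigma(a)\end{pmatrix}:a\in B_\D\right\},\qquad
M_1=\left\{\begin{pmatrix}0&\varepsilon\sigma(b)\\ b&0\end{pmatrix}:b\in B_\D\right\}.$$
Statement $(a)$ is immediate, and $(d)$ follows by truncating matrices. For $(b)$ take $j=\widehat u$, where $u=1$ or, if $\varepsilon=-1$, $u$ is a real antisymmetric orthogonal matrix. For $(c)$, let $(\delta_k)_{k\geq1}$ be the basis of $\ell_2$, and let the real matrices
$$r_n\delta_k=\delta_k\ \ (k\leq n),\qquad r_n\delta_k=\delta_{2k}\ \ (k>n),\qquad s_n\delta_k=\delta_{2(n+k)+1}$$
act on both copies. The last assertion holds because $K(\cH)''=B(\cH)$.
\end{proof}

When $A$ is complex, the mapping $x\mapsto s_nxs_n^*$ is complex linear on $A''$, since $s_n$ is a real matrix.

The following fact is standard; versions of it underlie the local theorems in \cite{CM,AP}.

\begin{lemma}\label{l orth}
Let $\Phi:F\to B(\cK)_{sa}$ be a linear contraction on a triple $F$ of self-adjoint operators. Suppose that $e\in F$ is a tripotent and $\Phi(e)\zeta=\pm\zeta$. Then $\Phi(x)\zeta=0$ for every $x\in F$ with $xe=0$.
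\end{lemma}

\begin{proof}
We may assume $\|x\|\leq1$. Then $\|e\pm x\|\leq1$, so both vectors $\zeta\pm\Phi(x)\zeta$ have norm at most $\|\zeta\|$. Now apply the parallelogram law.
\end{proof}

\section{Isometries between real JB$^*$-triples of compact operators}

Throughout this section $A$ is compact and stable, and is realised as in Lemma \ref{l model}. We begin with an arbitrary linear contraction $\Phi:A\to K(\cK)_{sa}$. Its bitranspose is a weak$^*$ continuous contraction $E\to B(\cK)_{sa}$, which we also denote by $\Phi$.

Let $\widetilde\cK$ be the ultrapower of $\cK$ along a free ultrafilter on $\mathbb N$. It contains $\cK$ as the classes of constant sequences. A bounded sequence of vectors or operators defines a vector or an operator of $\widetilde\cK$, denoted by square brackets. For $a,d\in E$ and $b\in M_1$ put
\begin{gather*}
\Gamma(a)=[\Phi(r_nar_n^*)],\qquad \Delta(d)=[\Phi(s_nds_n^*)],\\
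\Lambda(b)=[\Phi(r_nbs_n^*+s_nb^*r_n^*)].
\end{gather*}
The row $(r_n\ \ s_n)$ is an isometry from $\cH\oplus\cH$ into $\cH$. Therefore
\begin{equation}\label{eq big}
\begin{pmatrix}a&b\\ b^*&d\end{pmatrix}\mapsto\Gamma(a)+\Lambda(b)+\Delta(d)
\end{equation}
is a linear contraction on the triple of self-adjoint $2\times2$ matrices over $M_1$. By weak$^*$ continuity,
\begin{equation}\label{eq near}
\ip{\Gamma(a)\theta}{\theta}=\ip{\Phi(a)\theta}{\theta},\qquad\ip{\Delta(d)\theta}{\theta}=0\qquad(\theta\in\cK).
\end{equation}

Consider the subspaces of $\widetilde\cK$ which are invariant under $\Delta(E)$ and on which
\begin{equation}\label{eq L}
\Delta(x)\Delta(y)\Delta(x)=\Delta(xyx)\quad(x,y\in E),\qquad\Delta(j)^2=1.
\end{equation}
Their closed linear span $\cL$ has the same properties. Let $P$ be the projection onto $\cL$, and define
$$\rho(x)=\Delta(x)|_{\cL},\qquad W_0=\rho(j)P\Lambda(j)|_{\cK}:\cK\to\cL .$$
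Then $\rho:E\to B(\cL)_{sa}$ is a triple homomorphism and $\rho(j)^2=1$. For a general contraction $\cL$ may be zero.

\begin{proposition}\label{p contractions}
The operator $W_0$ is a contraction. If $W_1=(1-W_0^*W_0)^{1/2}$, there is a unique linear contraction $\Psi:A\to B(\cK)_{sa}$ such that each $\Psi(x)$ vanishes on $\ker W_1$ and
$$\Phi(x)=W_0^*\rho(x)W_0+W_1\Psi(x)W_1\qquad(x\in A).$$
\end{proposition}

\begin{proof}
We shall prove that
\begin{equation}\label{eq key}
\ip{(1-\rho(x))W_0\theta}{W_0\theta}\leq\ip{(1-\Phi(x))\theta}{\theta}\qquad(\theta\in\cK)
\end{equation}
for $x\in A$ with $\|x\|\leq1$. For $x=0$ this says that $W_0$ is a contraction. Applied to $\pm x/\|x\|$ it gives
$$|\ip{(\Phi(x)-W_0^*\rho(x)W_0)\theta}{\theta}|\leq\|x\|\,\|W_1\theta\|^2\qquad(x\in A),$$
from which the existence, uniqueness and linearity of $\Psi$ follow.

If $y\in A$ has finite rank, the finite dimensional space $y\cH+jy\cH$ reduces $y$ and $j$, and $y$ vanishes on its complement. So $y+tj$ has finite spectrum, and it is invertible for all but finitely many real $t$. By norm continuity it is therefore enough to prove \eqref{eq key} for an invertible $x\in E$ with finite spectrum and $\|x\|<1$.

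Write $x=\sum_i\lambda_if_i$, where $0<\lambda_i<1$ and the $f_i$ are tripotents in $E$ with $f_if_l=0$ for $i\neq l$. The sum $f=\sum_i f_i$ is unitary. Since $\rho(j)=\rho(f)\rho(fjf)\rho(f)$, the tripotent $\rho(f)$ is invertible. Triple homomorphisms preserve orthogonality, so the $\rho(f_i)^2$ are mutually orthogonal projections with sum $1$. Put
$$c_i=(1-\lambda_i^2)^{1/2},\qquad c=\sum_ic_if_i^2\in M_0,\qquad C=\sum_ic_i\rho(f_i)^2.$$
Thus $C=(1-\rho(x)^2)^{1/2}$.

Fix $\psi\in\cL$ and let $\varphi=\rho(j)\psi$. The vector $\varphi$ is a sum of eigenvectors of $\Delta(j)$ with eigenvalues $\pm1$. Lemma \ref{l orth}, applied to the contraction \eqref{eq big} and the tripotent $0\oplus j$, gives $\Gamma(x)\varphi=0$. Likewise $\varphi_i=\rho(j)\rho(f_i)^2\psi$ is a sum of eigenvectors of $\Delta(jf_ij)$ with eigenvalues $\pm1$. The element $b=(c-c_i)j$ satisfies $b\,jf_ij=0$, so the same lemma gives $\Lambda(b)\varphi_i=0$. Summing over $i$, we get $\Lambda(cj)\varphi=\Lambda(j)\rho(j)C\psi$. Hence
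\begin{equation}\label{eq cross}
\ip{\Lambda(cj)\varphi}{\theta}=\ip{C\psi}{W_0\theta}\qquad(\theta\in\cK).
\end{equation}

The two matrices
$$\begin{pmatrix}x&\pm cj\\ \pm jc&-jxj\end{pmatrix}$$
are self-adjoint unitaries. Their images under \eqref{eq big} are the contractions $G\pm\Lambda(cj)$, where $G=\Gamma(x)-\Delta(jxj)$. Evaluate the quadratic form of the first at $\theta+\varphi$ and that of the second at $\theta-\varphi$, and add. The result is
$$\ip{G\theta}{\theta}+\ip{G\varphi}{\varphi}+2\ip{\Lambda(cj)\varphi}{\theta}\leq\|\theta\|^2+\|\varphi\|^2 .$$
By \eqref{eq near} and \eqref{eq cross}, this reads
$$2\ip{C\psi}{W_0\theta}-\ip{(1+\rho(x))\psi}{\psi}\leq\ip{(1-\Phi(x))\theta}{\theta}.$$
The choice $\psi=(1+\rho(x))^{-1}CW_0\theta$ yields \eqref{eq key}.
\end{proof}

We now look for vectors on which $W_0$ is isometric. Every tripotent $e\in A$ has finite rank. Put
$$N(e)=\ker(1-\Phi(e)),\qquad m(e)=\dim N(e)<\infty.$$
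We call $e$ \emph{regular} if $m$ is constant on a neighbourhood of $e$ in the set of tripotents of $A$.

Choose $\delta>0$ such that $\Phi(e)$ has no spectrum in $[1-2\delta,1)$. For $e'$ close to $e$, the spectral projection of $\Phi(e')$ for $(1-\delta,1]$ has rank $m(e)$, so $m(e')\leq m(e)$. It follows that the regular tripotents are dense: a point at which $m$ attains its minimum over a given open set is regular. If $e$ is regular, the above spectral projection is the projection onto $N(e')$. Being given by a Riesz integral, it depends smoothly on $\Phi(e')$.

\begin{lemma}\label{l derivative}
Let $e\in A$ be a regular tripotent, $p=e^2$ and $\zeta\in N(e)$. For $b\in M_1$ put $\beta(b)=\Phi(b+b^*)\zeta$. Let $Z$ be the operator which vanishes on $N(e)$ and inverts $1-\Phi(e)$ on $N(e)^\perp$. For $k\in(1-p)M_0p$, the vector $D(k)=Z\beta(ke)$ satisfies:
\begin{enumerate}[$(a)$]
\item $D(k)-\Phi(e)D(k)=\beta(ke)$;
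\item $\Phi(x)D(k)=\beta(xk)$ for every $x\in E$ with $xe=0$;
\item $2\ip{D(k)}{\beta(ke)}=\ip{\Phi(k^*ke+ek^*k)\zeta}{\zeta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_t=\exp t(k-k^*)\in M_0$ and $e_t=U_teU_t^*$. The projection $P_t$ onto $N(e_t)$ is smooth for small $t$. Put $\zeta_t=P_t\zeta$, and denote derivatives at $t=0$ by dots. Since $P_0\dot PP_0=0$, we have $\dot\zeta\perp N(e)$. A direct computation gives
$$\dot e=ke+ek^*,\qquad\ddot e=2kek^*-k^*ke-ek^*k.$$

Differentiating $\Phi(e_t)\zeta_t=\zeta_t$, we obtain $(1-\Phi(e))\dot\zeta=\beta(ke)$. Thus $\dot\zeta=D(k)$, and $(a)$ holds.

If $xe=0$, Lemma \ref{l orth} shows that $\Phi(U_txU_t^*)\zeta_t=0$. The derivative of $U_txU_t^*$ at $0$ is $-xk-k^*x$, which gives $(b)$.

Finally, differentiate $\Phi(e_t)\zeta_t=\zeta_t$ twice and take the inner product with $\zeta$. The terms containing $\ddot\zeta$ cancel, and we are left with
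$$\ip{\Phi(\ddot e)\zeta}{\zeta}+2\ip{\dot\zeta}{\beta(ke)}=0.$$
Since $\Phi(kek^*)\zeta=0$ by Lemma \ref{l orth}, this is $(c)$.
\end{proof}

The next proposition is where the compactness of $\Phi(e)$ produces a triple homomorphism.

\begin{proposition}\label{p norming}
If $e\in A$ is a regular tripotent, then $\|W_0\zeta\|=\|\zeta\|$ for every $\zeta\in N(e)$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{l derivative}. As $p$ has finite rank,
\begin{equation}\label{eq finite rank}
\|s_n^*p\|\to0,\qquad\|r_n^*p-p\|\to0.
\end{equation}
For $b\in M_1p$ define
$$\iota(b)=[\beta(s_nb)]\in\widetilde\cK,\qquad k_n=(1-p)s_nbe\in(1-p)M_0p.$$
By \eqref{eq finite rank}, $\|k_ne-s_nb\|\to0$. The sequence $(s_nb)$ is weak$^*$ null, so $(\beta(k_ne))$ and $(D(k_n))$ are weakly null. Since $\Phi(e)$ is compact, $\|\Phi(e)D(k_n)\|\to0$. Lemma \ref{l derivative}$(a)$ now gives
\begin{equation}\label{eq iota}
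\iota(b)=[\beta(k_ne)]=[D(k_n)].
\end{equation}

Let $x\in E$ and $x_n=(1-p)s_nxs_n^*(1-p)$. Then $x_ne=0$, and by \eqref{eq finite rank} both $x_n-s_nxs_n^*$ and $x_nk_n-s_nxbe$ tend to zero in norm. From \eqref{eq iota} and Lemma \ref{l derivative}$(b)$,
$$\Delta(x)\iota(b)=[\Phi(x_n)D(k_n)]=[\beta(x_nk_n)]=\iota(xbe).$$
Thus $\iota(M_1p)$ is invariant under $\Delta(E)$. Because $e^3=e$ and $be^2=b$, the identities \eqref{eq L} hold on it. Hence $\iota(M_1p)\subseteq\cL$.

Take $b=jp$. Then $k_n^*k_n\to p$ in norm, so \eqref{eq iota} and Lemma \ref{l derivative}$(c)$ give
$$\|\iota(jp)\|^2=\ip{\Phi(e)\zeta}{\zeta}=\|\zeta\|^2.$$
Let $y_n=r_njs_n^*+s_njr_n^*$. By \eqref{eq finite rank},
$$\|y_n-(1-p)y_n(1-p)-s_njp-pjs_n^*\|\to0,$$
and $\Phi((1-p)y_n(1-p))\zeta=0$ by Lemma \ref{l orth}. Therefore $\Lambda(j)\zeta=\iota(jp)$. This vector lies in $\cL$ and has norm $\|\zeta\|$, and $\rho(j)$ is unitary on $\cL$.
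\end{proof}

We can now prove the main result.

\begin{theorem}\label{t main}
Let $A$ be a compact and stable real JB$^*$-triple, let $K_1,K_2$ be Hilbert spaces, and let $T:A\to K(K_1,K_2)$ be a real linear mapping. Then $T$ is an isometry if, and only if, there exist Hilbert spaces $L_1,L_2,N_1,N_2$, a triple homomorphism $\pi:A\to B(L_1,L_2)$, a linear contraction $S:A\to B(N_1,N_2)$ and isometries $W:K_1\to L_1\oplus N_1$, $V:K_2\to L_2\oplus N_2$ such that
\begin{enumerate}[$(a)$]
\item $T(x)=V^*(\pi(x)\oplus S(x))W$ for all $x\in A$;
\item for each norm-one $x\in A$ there are unit vectors $\xi\in K_1$ and $\eta\in K_2$ with $W\xi\in L_1$, $V\eta\in L_2$ and $\pi(x)W\xi=V\eta$.
\end{enumerate}
Furthermore, if $A,K_1,K_2$ are complex and $T$ is a complex linear isometry into the complex linear operators, then all these spaces and mappings can be taken complex. In particular, for $A=K(H)$ we may then take $\pi(x)=(x\otimes1)\oplus(x^t\otimes1)$.
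\end{theorem}

\begin{proof}
Condition $(a)$ implies that $T$ is a contraction, and $(b)$ then gives $T(x)\xi=\eta$. So the conditions are sufficient.

Let $T$ be an isometry. We apply the preceding results to $\Phi(x)=\widehat{T(x)}$ on $\cK=K_1\oplus K_2$. The operator $\gamma=1\oplus(-1)$ anticommutes with the values of $\Phi$, and its ultrapower anticommutes with those of $\Lambda$ and $\Delta$. By maximality, $\cL$ is invariant under $\gamma$, and it splits into the eigenspaces $L_1$ and $L_2$ for $+1$ and $-1$. The operators $W_0$ and $W_1$ commute with $\gamma$. Each $\rho(x)$ anticommutes with $\gamma$, and so does each $\Psi(x)$, by the uniqueness in Proposition \ref{p contractions}. Hence $\rho(x)=\widehat{\pi(x)}$ and $\Psi(x)=\widehat{S(x)}$, for a triple homomorphism $\pi:A\to B(L_1,L_2)$ and a contraction $S:A\to B(K_1,K_2)$. Put $N_i=K_i$, and let $W$ and $V$ be the restrictions to $K_1$ and $K_2$ of the isometry $\theta\mapsto W_0\theta\oplus W_1\theta$. Then $(a)$ is Proposition \ref{p contractions}.

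Let $x\in A$ have norm one. By the spectral theorem there is a non-zero tripotent $e\in A$ with $(x-e)e=0$. Choose non-zero regular tripotents $e_n\to e$. The operator $\Phi(e_n)$ is compact, has norm one and has symmetric spectrum, so $N(e_n)$ contains a unit vector $\zeta_n$. Since $\Phi(e)$ is compact and $\zeta_n-\Phi(e)\zeta_n\to0$, a subsequence converges to a unit vector $\zeta\in N(e)$. By Proposition \ref{p norming}, $\|W_0\zeta\|=1$, that is, $W_1\zeta=0$. By Lemma \ref{l orth}, $\Phi(x)\zeta=\zeta$. Consequently $\ip{\rho(x)W_0\zeta}{W_0\zeta}=1$, and so $\rho(x)W_0\zeta=W_0\zeta$. The two components of $\zeta$ have the same norm, because $\Phi(x)$ interchanges them. After normalisation they satisfy $(b)$.

In the complex case, multiplication by $i$ on $\cK$ commutes with the values of $\Phi$. As with $\gamma$, it leaves $\cL$ invariant and commutes with $W_0$, $W_1$, $\rho(x)$ and $\Psi(x)$. Moreover, $\pi(x)$ is a restriction of $[T(s_nxs_n^*)]$, which depends complex linearly on $x$. By uniqueness the same is true of $S(x)$. The last assertion follows from \eqref{eq homs}, since the zero summand can be absorbed in $S$.
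\end{proof}

Let $p$ and $q$ be the projections onto $\{\xi:W\xi\in L_1\}$ and $\{\eta:V\eta\in L_2\}$. The theorem shows that $qT(\cdot)p$ is an isometry on the whole of $A$ and is a compression of the triple homomorphism $\pi$. This is the global counterpart of the mappings $T(\cdot)p_a$ of \cite{CW,AP}. A weighted version of an example of Mori \cite{Mori} shows that the compression is needed.

\begin{example}\label{ex weighted}
Let $H$ be the real or complex space $\ell_2$, and let $C\delta_i=c_i\delta_i$, where $c_i>0$ and $c_i\to0$. Let $K_1\subseteq H\otimes H$ be the closed linear span of the vectors $u\otimes Cu$, and define
$$T(x)=(x\otimes1)|_{K_1}:K_1\to H\otimes H\qquad(x\in K(H)).$$
If $x$ attains its norm at $u$, then $T(x)$ attains the same norm at a multiple of $u\otimes Cu$. So $T$ is an isometry. The vectors $c_l\,\delta_i\otimes\delta_l+c_i\,\delta_l\otimes\delta_i$, $i\leq l$, form an orthogonal basis of $K_1$. Since $c_l(c_i^2+c_l^2)^{-1/2}\to0$ as $l\to\infty$, each $T(v\delta_i^*)$ is compact. Hence all values of $T$ are compact.

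For unit vectors $u,v$, the operator $T(vu^*)$ attains its norm only on $K_1\cap(u\otimes H)$, which is the line through $u\otimes Cu$. Suppose that $T(x)W=Vx$ for all $x$, with isometries $V,W$. Then $Wu$ is a non-zero multiple of $u\otimes Cu$ for every $u\neq0$, which contradicts $W(\delta_1+\delta_2)=W\delta_1+W\delta_2$. If instead $T(x)W=Vx^t$, then $W\overline v\in u\otimes H$ for every $u\neq 0$, which is also impossible. So $T$ is not of the form \eqref{eq standard}.
\end{example}

The form \eqref{eq standard} is nevertheless always valid in the Calkin algebra. We write $\equiv$ for equality modulo compact operators.

\begin{theorem}\label{t Calkin}
Let $H,K$ be complex Hilbert spaces, with $H$ separable and infinite dimensional. Let $T:B(H)\to B(K)$ be the bitranspose of a complex linear isometry $K(H)\to K(K)$. Then there are complex linear operators $V,W:H\to K$ with $V^*V\equiv W^*W\equiv1$ such that
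$$T(x)\equiv Vx^\natural W^*+(1-VV^*)T(x)(1-WW^*)\qquad(x\in B(H)),$$
where either $x^\natural=x$ for all $x$, or $x^\natural=x^t$ for all $x$.
\end{theorem}

\begin{proof}
Let $\Phi(\widehat x)=\widehat{T(x)}$. By density there are unit vectors $u,v\in H$ for which $e=\widehat{vu^*}$ is regular. Choose a unit vector $\zeta=\xi\oplus\eta\in N(e)$. For $y=y_1\oplus y_2\in H\oplus H$ put $k_y=y_1u^*\oplus y_2v^*$ and $Ry=\beta(k_ye)$, in the notation of Lemma \ref{l derivative}. Then $Ry=T(z)^*\eta\oplus T(z)\xi$ with $z=y_2u^*+vy_1^*$. That is,
$$Ry=(W'y_1+W''\overline{y_2})\oplus(V'y_2+V''\overline{y_1}),$$
where the operators
\begin{align*}
V'h&=T(hu^*)\xi, & W'h&=T(vh^*)^*\eta,\\
V''h&=T(v\overline h^{\,*})\xi, & W''h&=T(\overline hu^*)^*\eta
\end{align*}
are complex linear.

Lemma \ref{l derivative} applies to $k_y$ when $y_1\perp u$ and $y_2\perp v$, that is, on a subspace of finite codimension. There $y\mapsto D(k_y)-Ry$ is compact by $(a)$, and $2\ip{D(k_y)}{Ry}=\|y\|^2$ by $(c)$. So $R$ is not compact. Since $\widehat xk_y=k_{\widehat xy}\,e$, statement $(b)$ gives $\widehat{T(x)}R\equiv R\widehat x$ whenever $\widehat xe=0$. Every $x\in B(H)$ is a finite rank perturbation of such an element, so this relation holds for all $x$. Comparing components, we find
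\begin{align*}
T(x)W'&\equiv V'x, & V'^*T(x)&\equiv xW'^*,\\
T(x)W''&\equiv V''x^t, & V''^*T(x)&\equiv x^tW''^*.
\end{align*}

Suppose that $V'$ and $W'$ are not both compact. We have $V'^*V'x\equiv xW'^*W'$ for all $x$. Taking $x=1$, we see that $V'^*V'\equiv W'^*W'$, and then that this element is central in the Calkin algebra. It is therefore a scalar $\lambda>0$. The operators $V=\lambda^{-1/2}V'$ and $W=\lambda^{-1/2}W'$ satisfy $T(x)WW^*\equiv VxW^*\equiv VV^*T(x)$, which gives the statement with $x^\natural=x$. Otherwise $V''$ and $W''$ are not both compact, and the same argument gives it with $x^\natural=x^t$.
\end{proof}

\section{Isometries between matrix algebras}

We first show that neither the infinite rank of $A$ nor the compactness of the values of $T$ can be omitted from Theorem \ref{t main}. The idea is to compress $x\otimes1$ with respect to an indefinite form which is positive on the subspaces that matter. It is related to the known fact that an indefinite hermitian polynomial can become a sum of squares after multiplication by a power of the norm (cf. \cite{Qui}).

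\begin{example}\label{ex indefinite}
Let $\F=\R$ or $\C$, and let $H$ be a separable Hilbert space over $\F$ with $3\leq\dim H\leq\infty$. In this example inner products and linearity refer to $\F$. We construct a linear isometry $T:K(H)\to B(K_1,K_2)$, all of whose values attain their norms, which has no representation satisfying $(a)$ and $(b)$ of Theorem \ref{t main}. The spaces $K_1,K_2$ have the same dimension, and it is finite when $\dim H$ is finite.

Let $\delta_1,\delta_2,\delta_3$ be orthonormal, with span $H_0$. In $L=H^{\otimes4}$ consider
$$\kappa(u,v)=u\otimes u\otimes v\otimes v,\qquad\psi=\tfrac13\sum_{i,l=1}^3\kappa(\delta_i,\delta_l).$$
Note that $\|\psi\|=1$. Let $J=1-(1+\frac1{108})\psi\psi^*$, and equip $H\otimes L$ with the indefinite form $[Z_1,Z_2]=\ip{(1\otimes J)Z_1}{Z_2}$. Let $K_1$ and $K_2$ be the closed linear spans of the vectors $u\otimes\kappa(u,v)$ and $v\otimes\kappa(u,v)$, respectively. We claim that, for every unitary $U$ on $H$,
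\begin{equation}\label{eq positive}
[Z,Z]\geq\tfrac1{110}\|Z\|^2\qquad(Z\in(U\otimes1)K_1+K_2).
\end{equation}

Write $Z=z\otimes\psi+Z'$ with $Z'\in H\otimes\psi^\perp$. Choose orthonormal vectors $y_1,y_2,y_3$ with $z=\|z\|y_1$, $y_2\in UH_0$ and $y_3\in H_0$. With bars denoting conjugation of coordinates in $H_0$, put
$$Y=\sum_{\tau\in S_3}\operatorname{sgn}(\tau)\;y_{\tau(1)}\otimes U^*y_{\tau(2)}\otimes\overline{U^*y_2}\otimes y_{\tau(3)}\otimes\overline{y_3}.$$
The inner products of $Uu\otimes\kappa(u,v)$ and $v\otimes\kappa(u,v)$ with $Y$ are multiples of determinants with two equal rows. Hence $Y\perp Z$. Also $\|Y\|^2=6$, and the component of $Y$ in $H\otimes\psi$ is
$$\tfrac13\sum_\tau\operatorname{sgn}(\tau)\ip{y_{\tau(2)}}{y_2}\ip{y_{\tau(3)}}{y_3}\,y_{\tau(1)}\otimes\psi=\tfrac13\,y_1\otimes\psi.$$
It follows that $\|z\|^2\leq54\|Z'\|^2$. Since $[Z,Z]=\|Z'\|^2-\|z\|^2/108$, this proves \eqref{eq positive}.

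In particular, $K_1$ and $K_2$ are Hilbert spaces under $[\cdot,\cdot]$. Define $T(x):K_1\to K_2$ by
$$[T(x)\xi,\eta]=[(x\otimes1)\xi,\eta]\qquad(x\in B(H)).$$
For a unitary $U$ and $Z=(U\otimes1)\xi-\eta$ we have
\begin{equation}\label{eq Z}
[Z,Z]=[\xi,\xi]+[\eta,\eta]-2\operatorname{Re}[T(U)\xi,\eta],
\end{equation}
so $\|T(U)\|\leq1$. The convex hull of the unitaries is weak$^*$ dense in the unit ball, and hence $T$ is a contraction. For a pair $w=(u,v)$ of unit vectors put $\xi_w=u\otimes\kappa(w)$ and $\eta_w=v\otimes\kappa(w)$. These vectors have the same norm, and $T(x)\xi_w=\eta_w$ whenever $xu=v$. Thus $T$ is an isometry on $K(H)$, and its values attain their norms.

Next we check that these norming vectors are unique. Suppose $T(vu^*)\xi=\eta$ and $[\xi,\xi]=[\eta,\eta]$. By Lemma \ref{l orth}, $T(U)\xi=\eta$ for every unitary $U$ with $Uu=v$. Then $(U\otimes1)\xi=\eta$, by \eqref{eq positive} and \eqref{eq Z}. Comparing $U$ with $U(2uu^*-1)$, we get $\xi=u\otimes a$ and $\eta=v\otimes a$ for some $a\in L$. The tensor $\xi$ is symmetric in the legs $1,2,3$, and $\eta$ is symmetric in the legs $1,4,5$. So $a$ is a multiple of $\kappa(u,v)$.

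Assume now that $T$ satisfies $(a)$ and $(b)$. After complexifying $\pi$ if $\F=\R$, we may suppose that $\pi$ has the form \eqref{eq homs}. By $(b)$ and the uniqueness just proved,
$$W\xi_w=(u\otimes a_w)\oplus(\overline v\otimes b_w),\qquad V\eta_w=(v\otimes a_w)\oplus(\overline u\otimes b_w)$$
for some vectors $a_w,b_w$. In particular $\|a_w\|^2\leq\ip{J\kappa(w)}{\kappa(w)}$. For $w'=(u',v')$, condition $(a)$ gives
$$\ip{xu}{v'}\ip{J\kappa(w)}{\kappa(w')}=\ip{xu}{v'}\ip{a_w}{a_{w'}}+\ip{xu'}{v}\ip{b_w}{b_{w'}}.$$
If $u,u'$ are linearly independent, we can choose $x$ with $xu=v'$ and $xu'=0$, and we obtain $\ip{a_w}{a_{w'}}=\ip{J\kappa(w)}{\kappa(w')}$. Since $\ip{J\psi}{\psi}<0$, a small perturbation of the nine pairs $(\delta_i,\delta_l)$ gives pairs $w_1,\dots,w_9$ whose first entries are pairwise independent and for which $\psi'=\sum_i\kappa(w_i)$ satisfies $\ip{J\psi'}{\psi'}<0$. Then
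$$0\leq\Big\|\sum_ia_{w_i}\Big\|^2\leq\ip{J\psi'}{\psi'}<0,$$
a contradiction.
\end{example}

We turn to unital isometries on the space $\mathrm{Her}_n(\F)$ of hermitian $n\times n$ matrices. Following Mori \cite{Mori}, a mapping $\Phi:\mathrm{Her}_n(\C)\to\mathrm{Her}_k(\C)$ is a \emph{generalized CLP isometry} if
$$\Phi(x)=W^*\big((x\otimes1)\oplus(x^t\otimes1)\oplus f(x)\big)W,$$
where $f$ is a unital positive mapping into hermitian matrices and $W$ is an isometry whose range contains, for every $v\neq0$, a non-zero vector of the form $(v\otimes a)\oplus(\overline v\otimes b)\oplus0$. Every such mapping is a unital isometry. Over $\R$ the transposed summand is superfluous, and the converse holds in all dimensions.

\begin{theorem}\label{t symmetric}
A unital linear mapping $\Phi:\mathrm{Her}_n(\R)\to\mathrm{Her}_k(\R)$ is an isometry if, and only if, there exist finite dimensional Hilbert spaces $L,N$, a unital positive mapping $f:\mathrm{Her}_n(\R)\to B(N)_{sa}$ and an isometry $W:\R^k\to(\R^n\otimes L)\oplus N$ such that
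\begin{enumerate}[$(a)$]
\item $\Phi(x)=W^*((x\otimes1)\oplus f(x))W$ for all $x$;
\item the range of $W$ meets $v\otimes L$ non-trivially for every $v\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under these conditions $\Phi$ is a contraction and each eigenvalue of $x$ is an eigenvalue of $\Phi(x)$, so $\Phi$ is an isometry.

Conversely, a unital isometry is positive. Let $v$ run through a set containing one unit vector from each line of $\R^n$, and choose unit vectors $\xi_v$ with $\Phi(vv^*)\xi_v=\xi_v$. By Lemma \ref{l orth}, $\Phi(x)\xi_v=0$ whenever $xv=0$. So there is a linear mapping $\alpha_v:\R^n\to\R^k$ with $\Phi(x)\xi_v=\alpha_v(xv)$. In particular,
$$\Phi(uu^*)\xi_v=\ip{u}{v}\alpha_v(u),\qquad\alpha_v(v)=\xi_v.$$
The quadratic form $u\mapsto\ip{\Phi(uu^*)\xi_v}{\xi_w}$ vanishes on $v^\perp$ and on $w^\perp$, and it is non-negative if $v=w$. Therefore
$$\ip{\Phi(uu^*)\xi_v}{\xi_w}=g(v,w)\ip{u}{v}\ip{u}{w}$$
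for some scalars $g(v,w)$, with $g(v,v)=1$.

Given $v_1,\dots,v_m$, scalars $d_1,\dots,d_m$ and a vector $u$ orthogonal to none of the $v_i$, the vector $\xi=\sum_id_i\ip{u}{v_i}^{-1}\xi_{v_i}$ satisfies
$$\Phi(uu^*)\xi=\sum_id_i\alpha_{v_i}(u),\qquad\ip{\Phi(uu^*)\xi}{\xi}=\sum_{i,l}d_id_l\,g(v_i,v_l).$$
Hence $g$ is a positive semidefinite kernel of rank at most $k$. Write $g(v,w)=\ip{\kappa_v}{\kappa_w}$, where the unit vectors $\kappa_v$ span a finite dimensional Hilbert space $L$. The Cauchy--Schwarz inequality for the positive operator $\Phi(uu^*)$ gives
$$\Big|\sum_id_i\ip{\alpha_{v_i}(u)}{\theta}\Big|^2\leq\ip{\Phi(uu^*)\theta}{\theta}\,\Big\|\sum_id_i\kappa_{v_i}\Big\|^2\qquad(\theta\in\R^k).$$
By continuity this holds for every $u$. Thus $\ip{W_0\theta}{u\otimes\kappa_v}=\ip{\alpha_v(u)}{\theta}$ defines a linear operator $W_0:\R^k\to\R^n\otimes L$, and $W_0^*(uu^*\otimes1)W_0\leq\Phi(uu^*)$ for all $u$.

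It follows that $\Phi-W_0^*(\cdot\otimes1)W_0$ is a positive mapping, whose value at $1$ is $1-W_0^*W_0$. It can therefore be written as $W_1f(\cdot)W_1$, where $W_1=(1-W_0^*W_0)^{1/2}$ and $f$ is unital and positive on the range $N$ of $W_1$. With $W=W_0\oplus W_1$ we have $(a)$. Finally, $\ip{W\xi_v}{v\otimes\kappa_v}=1$ and both vectors have norm one, so $W\xi_v=v\otimes\kappa_v$. This gives $(b)$.
\end{proof}

The complex analogue of this theorem is false.

\begin{example}\label{ex hermitian}
For every $n\geq2$ there is a unital isometry from $\mathrm{Her}_n(\C)$ into $\mathrm{Her}_k(\C)$, with $k=n^2(n+1)/2$, which is not a generalized CLP isometry.

Give $M_n(\C)$ the Hilbert--Schmidt inner product. For a unit vector $v\in\C^n$ put
$$s(v)=\Big(v,\ \ v\otimes(vv^*-\tfrac1n1),\ \ \overline v\otimes v\otimes v\Big).$$
Let $K$ be the complex linear span of these triples, whose elements we write as $s=(s_0,s_1,s_2)$. For $s=s(v)$, the tensor $t(s)=s_1+\frac1ns_0\otimes1$ equals $v\otimes v\otimes\overline v$. By linearity, for every $s\in K$ the tensor $t(s)$ is symmetric in its first two legs, $s_2$ is obtained from it by permuting legs, and $s_0$ by contracting the last two. So $t$ identifies $K$ with $\mathrm{Sym}^2(\C^n)\otimes\overline{\C^n}$, which has dimension $k$.

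Let $\varepsilon=1/(4n^2)$ and, for $x\in\mathrm{Her}_n(\C)$, consider the hermitian form
$$[s,s']_x=\ip{(x\otimes1)s_1}{s_1'}+\ip{(x^t\otimes1)s_2}{s_2'}-\varepsilon\ip{xs_0}{s_0'}$$
on $K$. For a unit vector $u$, let $s_1[u]$ and $s_2[u]$ be obtained by taking the inner product of the first leg with $u$ and $\overline u$, respectively. The identity
$$\ip{s_0}{u}=n\big(\ip{s_2[u]}{u\otimes u}-\ip{s_1[u]}{uu^*}\big)$$
holds for $s=s(v)$, and hence on $K$. It gives $|\ip{s_0}{u}|^2\leq2n^2(\|s_1[u]\|^2+\|s_2[u]\|^2)$, so that
\begin{equation}\label{eq her}
[s,s]_{uu^*}\geq\tfrac12\big(\|s_1[u]\|^2+\|s_2[u]\|^2\big).
\end{equation}
Therefore $[\cdot,\cdot]_1$ is an inner product on $K$, and $[\Phi(x)s,s']_1=[s,s']_x$ defines a unital positive mapping $\Phi$. If $xv=\lambda v$, then $\Phi(x)s(v)=\lambda s(v)$. Thus $\Phi$ is an isometry.

Suppose $\Phi(vv^*)s=s$. Then $[s,s]_{uu^*}=0$ for all unit vectors $u\perp v$. By \eqref{eq her} and the identity preceding it, the first leg of $t(s)$ lies in $\C v$ and the last one in $\C\overline v$. By symmetry, $t(s)$ is a multiple of $v\otimes v\otimes\overline v$, so $s\in\C s(v)$.

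If $\Phi$ were a generalized CLP isometry, we would therefore have $Ws(v)=(v\otimes a_v)\oplus(\overline v\otimes b_v)\oplus0$ for every unit vector $v$, with $\|a_v\|^2\leq[s(v),s(v)]_1\leq2$. Computing $[s(v),s(w)]_x$ in two ways, we get
\begin{multline*}
\ip{xv}{w}\ip{a_v}{a_w}+\ip{xw}{v}\ip{b_v}{b_w}\\
=\ip{xv}{w}\big(|\ip{v}{w}|^2-\tfrac1n-\varepsilon\big)+\ip{xw}{v}\ip{v}{w}^2 .
\end{multline*}
By linearity this holds for all $x\in M_n(\C)$. So $\ip{a_v}{a_w}=|\ip{v}{w}|^2-\frac1n-\varepsilon$ whenever $v,w$ are linearly independent. For pairwise independent $v_1,\dots,v_m$ it follows that
$$0\leq\Big\|\sum_ia_{v_i}\Big\|^2\leq2m+\sum_{i\neq l}\big(|\ip{v_i}{v_l}|^2-\tfrac1n-\varepsilon\big).$$
Integrating the right-hand side over $m$ copies of the unit sphere, we obtain $0\leq2m-\varepsilon m(m-1)$. This is false for large $m$.
\end{example}

\end{document}
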